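\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{maintheorem}[lemma]{Main Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{convention}[lemma]{Convention}
\newtheorem{question}[lemma]{Question}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Acal}{\mathcal A}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ret}{Ret}
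\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}

\title{The isomorphism problem for Yang-Baxter algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every finite non-degenerate involutive set-theoretic solution $(X,r)$ of
the Yang-Baxter equation (YBE) defines a quadratic algebra $\Acal(k,X,r)$,
its \emph{Yang-Baxter algebra}. We determine when two solutions have
isomorphic Yang-Baxter algebras over an integral domain $k$ of
characteristic zero: this happens if and only if their $R$-matrices are
conjugate over $k$.

For $k=\ZZ$ we obtain a complete invariant. It consists of the permutation
brace $\Gcal$ of the solution and the $\Gcal$-graded permutation module
$\ZZ X$. Thus the ring $\Acal(\ZZ,X,r)$ determines the permutation group
and all retractions of $(X,r)$, and whether $(X,r)$ is square-free or
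decomposable. It determines the solution itself if $(X,r)$ is
irretractable or $\Gcal$ is a $p$-group, but not in general: we construct
non-isomorphic square-free solutions whose algebras are isomorphic over
every commutative ring. The same classification holds over $k$ unless $k$
contains both $1/p$ and a primitive $p$-th root of unity for some prime
$p$ dividing $|\Gcal|$, and this exception is necessary for every $p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a free module of finite rank over a commutative ring $k$. An
automorphism $R$ of $V\otimes V$ satisfies the \emph{Yang-Baxter
equation}, which goes back to \cite{Yang}, if
\begin{equation}
\label{YBE}
(R\otimes \id)(\id\otimes R)(R\otimes \id)=
(\id\otimes R)(R\otimes \id)(\id\otimes R).
\end{equation}
Drinfeld \cite{D} asked for a study of the \emph{set-theoretic}
solutions, for which $V$ has a basis $X$ and $R$ is induced by a
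permutation $r$ of $X\times X$. The theory of the non-degenerate
involutive ones was founded in \cite{GV} and \cite{ESS}.

In \cite{GI} Gateva-Ivanova studies such a solution through the semigroup
$S(X,r)$ and the algebra $\Acal(k,X,r)=kS(X,r)$ whose defining relations
are read off from $r$. Using Rump's decomposition theorem \cite{R1}, she
shows that the square-free solutions correspond exactly to the semigroups
of skew-polynomial type. Over a field, $\Acal(k,X,r)$ is a Noetherian,
Koszul, Artin-Schelter regular domain with the Hilbert series of a
polynomial ring \cite{GV}. These properties are shared by all solutions of
a given order. The finer properties which govern the classification of
solutions, such as decomposability, retractability and the structure of
the permutation group, are defined by means of the basis $X$. The subject
of this paper is the extent to which they can be recovered from the
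abstract algebra.

This is the analogue of the isomorphism problem for group rings, see
\cite{H}, and for commutative monoid rings, where Gubeladze \cite{Gu}
proved that a finitely generated cancellative torsion-free monoid is
determined by its algebra. The closest earlier results on solutions which
we know are the following. The monoid $S(X,r)$ determines an involutive
solution, see \cite{CJVV}. The algebra recognizes the involutive solutions
among the finite non-degenerate ones \cite{JKV}. In the other direction,
Gateva-Ivanova and Majid \cite{GM} showed that over $\CC$ the algebra of a
square-free solution of multipermutation level two becomes a quantum
affine space after a linear change of variables, see also \cite{HY}.

We show that the algebra always remembers the operator $R$, although its
relations record only one of the two eigenspaces of $R$. We then show that
$R$ remembers the permutation brace, provided that $k$ admits no finite
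Fourier transform of the kind used in \cite{GM} and \cite{HY}. Over $\ZZ$
there is no such transform, and we obtain a classification of all
Yang-Baxter rings $\ZZ S(X,r)$ up to isomorphism. The results are stated
in Section \ref{basic}. We do not settle the problem in positive
characteristic, see Question \ref{open}.

\section{Basic notions and results}
\label{basic}

In this section we fix the terminology, quote the known facts which we
need, and state the results. All sets $X$, $Y$ are finite and nonempty.

\begin{definition}
\cite{ESS} Let $r:X\times X\to X\times X$ be a bijection, and write
\[
r(x,y)=(\Lcal_x(y),\Rcal_y(x)).
\]
We call $(X,r)$ \emph{a solution} if all $\Lcal_x$ and $\Rcal_y$ are
bijective, $r^2=\id$, and $r_{12}r_{23}r_{12}=r_{23}r_{12}r_{23}$ on $X^3$.
A solution is \emph{square-free} if $r(x,x)=(x,x)$ for all $x$. Its
\emph{permutation group} is
\[
\Gcal=\Gcal(X,r)=\langle \Lcal_x\mid x\in X\rangle\subseteq \Sym(X).
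\]
It is \emph{indecomposable} if $\Gcal$ is transitive on $X$. An
\emph{isomorphism} $(X,r)\to(Y,s)$ is a bijection $\theta:X\to Y$ with
$(\theta\times\theta)r=s(\theta\times\theta)$.
\end{definition}

\begin{fact}
\cite{ESS}, \cite{R1}.
\label{factsolution}
In a solution, $r(x,y)=(y',x')$ implies
$\Lcal_x\Lcal_y=\Lcal_{y'}\Lcal_{x'}$. Conversely, suppose that
permutations $\Lcal_x\in\Sym(X)$, $x\in X$, satisfy
\begin{equation}
\label{cycle}
\Lcal_x\Lcal_{\Lcal_x^{-1}(y)}=\Lcal_y\Lcal_{\Lcal_y^{-1}(x)}
\quad\text{for all } x,y\in X.
\end{equation}
Then $r(x,y)=(\Lcal_x(y),\Lcal_{\Lcal_x(y)}^{-1}(x))$ is a solution.
\end{fact}

\begin{definition}
\cite{R2}, \cite{CJO}. A (left) \emph{brace} is a group $B$ with a second,
abelian, group structure $+$ such that $a(b+c)+a=ab+ac$. The two groups
have the same neutral element, which we denote by $1$. The formula
$\lambda_a(b)=ab-a$ defines an action of $B$ by automorphisms of $(B,+)$.
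An \emph{ideal} is a normal subgroup $J$ of the multiplicative group which
is invariant under all $\lambda_a$. We call $J$ an \emph{abelian ideal} if
moreover $\lambda_a(b)=b$ for all $a,b\in J$. The brace is
\emph{semiprime} \cite{KSV} if it has no abelian ideal $J\neq 1$.
\end{definition}

\begin{fact}
\cite{R2}, \cite{CJO}.
\label{factbrace}
The group $\Gcal(X,r)$ has a unique brace structure such that
\[
\lambda_g(\Lcal_x)=\Lcal_{g(x)}\quad\text{for all } g\in\Gcal,\ x\in X.
\]
\end{fact}

This brace is \emph{the permutation brace} of $(X,r)$.

\begin{notation}
For $b\in\Gcal$ we set
\[
X_b=\{x\in X\mid \Lcal_x=b\},\qquad
\Gcal_b=\{g\in\Gcal\mid\lambda_g(b)=b\}.
\]
Thus $g(X_b)=X_{\lambda_g(b)}$, and $\Gcal_b$ acts on $X_b$.
\end{notation}

\begin{definition}
\cite{ESS} The \emph{retraction} $\Ret(X,r)$ is the solution induced on
$\{b\in\Gcal\mid X_b\neq\emptyset\}$. It is given by
$(a,b)\mapsto(\lambda_a(b),\lambda_{\lambda_a(b)}^{-1}(a))$. The solution
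$(X,r)$ is \emph{irretractable} if $|X_b|\leq 1$ for all $b$. It has
\emph{multipermutation level} $m$ if $m$ is minimal with $|\Ret^m(X,r)|=1$.
\end{definition}

The Strong Conjecture of \cite{GI} predicted that no square-free solution
of order at least two is irretractable. Vendramin \cite{V} found a
counterexample.

\begin{definition}
Let $k$ be a commutative ring and $V=kX$ the free module on $X$. The
\emph{$R$-matrix} $R_X$ is the linear extension of $r$ to $V\otimes V$.
\emph{The Yang-Baxter algebra} of $(X,r)$ is
\[
\Acal(k,X,r)=k\langle X\rangle/(\Re_X),\qquad
\Re_X=(\id-R_X)(V\otimes V).
\]
It is graded by length, and is the algebra of the monoid $S(X,r)$ with
generators $X$ and relations $xy=\Lcal_x(y)\Rcal_y(x)$. The $R$-matrices
of $(X,r)$ and $(Y,s)$ are \emph{conjugate over $k$} if there is a linear
isomorphism $\varphi:kX\to kY$ with
\begin{equation}
\label{conjugate}
(\varphi\otimes\varphi)R_X=R_Y(\varphi\otimes\varphi).
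\end{equation}
\end{definition}

Our first result is proved in Section \ref{rmatrix}.

\begin{theorem}
\label{theoremR}
Let $k$ be an integral domain of characteristic zero, and let $(X,r)$ and
$(Y,s)$ be solutions. The $k$-algebras $\Acal(k,X,r)$ and $\Acal(k,Y,s)$
are isomorphic if and only if $R_X$ and $R_Y$ are conjugate over $k$.
Moreover, the degree one part of every graded isomorphism satisfies
\eqref{conjugate}.
\end{theorem}

\begin{definition}
\label{gassmann}
Two solutions $(X,r)$ and $(Y,s)$ are \emph{Gassmann equivalent over $k$}
if there are an isomorphism of braces $\alpha:\Gcal(X,r)\to\Gcal(Y,s)$ and
a linear isomorphism $\varphi:kX\to kY$ such that
\[
\varphi(kX_b)=kY_{\alpha(b)},\qquad \varphi\, g=\alpha(g)\,\varphi
\qquad\text{for all } b,g\in\Gcal(X,r).
\]
\end{definition}

\begin{remark}
\label{fibres}
Given $\alpha$, such a $\varphi$ exists if and only if
$kX_b\cong kY_{\alpha(b)}$ as $\Gcal_b$-modules for every $b$. Indeed,
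choose an isomorphism $\varphi_b$ for one $b$ in each orbit of $\lambda$,
and set $\varphi(gv)=\alpha(g)\varphi_b(v)$ for $v\in kX_b$. The name is
borrowed from group theory, where it refers to actions with isomorphic
permutation modules.
\end{remark}

\begin{definition}
A prime $p$ is \emph{a Fourier prime} of an integral domain $k$ if $p$ is
invertible in $k$ and $k$ contains a primitive $p$-th root of unity.
\end{definition}

\begin{example}
The ring $\ZZ$ has no Fourier primes, and neither has any ring of
algebraic integers. The only Fourier prime of $\QQ$ and of $\RR$ is $2$.
Every prime is a Fourier prime of $\CC$.
\end{example}

The following theorem is proved in Section \ref{equivalence}.

\begin{maintheorem}
\label{main}
Let $(X,r)$ and $(Y,s)$ be solutions. Let $k$ be an integral domain of
characteristic zero such that no Fourier prime of $k$ divides
$|\Gcal(X,r)|$, for example $k=\ZZ$. Then the following conditions are
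equivalent.
\begin{enumerate}
\item \label{main1} The $k$-algebras $\Acal(k,X,r)$ and $\Acal(k,Y,s)$ are
isomorphic.
\item \label{main2} They are isomorphic as graded $k$-algebras.
\item \label{main3} $R_X$ and $R_Y$ are conjugate over $k$.
\item \label{main4} $(X,r)$ and $(Y,s)$ are Gassmann equivalent over $k$.
\end{enumerate}
\end{maintheorem}

\begin{corollary}
\label{invariants}
The ring $\Acal(\ZZ,X,r)$ determines the permutation brace, the
retraction, and the number of $\Gcal$-orbits of $(X,r)$. It also
determines whether $(X,r)$ is square-free, whether it is indecomposable,
and its multipermutation level, finite or not.
\end{corollary}

\begin{corollary}
\label{odd}
Suppose that $|\Gcal(X,r)|$ is odd and $k$ is a subfield of $\RR$. Then
$\Acal(k,X,r)\cong\Acal(k,Y,s)$ if and only if there is an isomorphism of
braces $\alpha:\Gcal(X,r)\to\Gcal(Y,s)$ such that, for all $g$ and $b$,
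the element $g$ has as many fixed points in $X_b$ as $\alpha(g)$ has in
$Y_{\alpha(b)}$.
\end{corollary}

For semiprime braces no restriction on the primes is needed to recover the
brace. This class contains all finite simple braces of non-prime order,
the first of which were found in \cite{B}.

\begin{theorem}
\label{semiprime}
Let $k$ be any integral domain of characteristic zero. Suppose that
$\Gcal(X,r)$ is semiprime and $\Acal(k,X,r)\cong\Acal(k,Y,s)$. Then the
two solutions have isomorphic permutation braces and isomorphic
retractions. If $(X,r)$ is also irretractable, then $(X,r)\cong(Y,s)$.
\end{theorem}

In Section \ref{determined} we deduce that the integral ring often
determines the solution.

\begin{theorem}
\label{rigid}
Suppose that $\Acal(\ZZ,X,r)\cong\Acal(\ZZ,Y,s)$. Then $(X,r)\cong(Y,s)$
in each of the following cases.
\begin{enumerate}
\item $(X,r)$ is irretractable.
\item $\Gcal(X,r)$ has a normal $p$-subgroup with cyclic quotient, for
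some prime $p$.
\item $(X,r)$ is indecomposable and the group $\Gcal(X,r)$ is nilpotent.
\end{enumerate}
\end{theorem}

Section \ref{examples} shows that Gassmann equivalence cannot be replaced
by isomorphism in the Main Theorem, and that no Fourier prime can be
allowed there.

\begin{theorem}
\label{counter}
\begin{enumerate}
\item \label{counter1} There are non-isomorphic square-free solutions of
order $146$ whose Yang-Baxter algebras are isomorphic over every
commutative ring.
\item \label{counter2} For each prime $p$ there are two square-free
solutions whose permutation groups are non-isomorphic groups of order
$p^5$, and whose Yang-Baxter algebras are isomorphic over every integral
domain having $p$ as a Fourier prime.
\end{enumerate}
\end{theorem}

Two cases are left undecided by this paper.

\begin{question}
\label{open}
I. Let $\Gcal(X,r)$ be a $p$-group. Does $\Acal(\FF_p,X,r)$ determine
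$(X,r)$?

II. Does $\Acal(\ZZ,X,r)$ determine every indecomposable solution $(X,r)$?
\end{question}

\section{The Yang-Baxter algebra determines the $R$-matrix}
\label{rmatrix}

In this section we prove Theorem \ref{theoremR}. We first reduce to graded
isomorphisms. Over a field this is a special case of a theorem of Bell and
Zhang \cite{BZ}. Their idea works for quadratic algebras over any integral
domain $k$.

\begin{lemma}
\label{graded}
If the $k$-algebras $\Acal=\Acal(k,X,r)$ and $\Acal'=\Acal(k,Y,s)$ are
isomorphic, then they are isomorphic as graded $k$-algebras.
\end{lemma}

\begin{proof}
Let $\psi:\Acal\to\Acal'$ be an isomorphism, and let $\Acal_+$, $\Acal'_+$
be the ideals generated by $X$ and $Y$. The ideal
$\mathfrak m=\psi^{-1}(\Acal'_+)$ is the kernel of a homomorphism
$\epsilon:\Acal\to k$. The module $\mathfrak m/\mathfrak m^2$ is free of
rank $|Y|$, and is spanned by the elements $\tilde x=x-\epsilon(x)$,
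$x\in X$. Hence $|Y|\leq|X|$. By symmetry $|X|=|Y|$, so the $\tilde x$
form a basis of $\mathfrak m/\mathfrak m^2$.

Let $f=\sum c_{xy}\,xy\in\Re_X$. Then
$\sum c_{xy}\epsilon(x)\epsilon(y)=0$. Substituting
$x=\tilde x+\epsilon(x)$, we obtain in $\Acal$
\[
0=\sum c_{xy}\,\tilde x\tilde y+
\sum c_{xy}\bigl(\epsilon(x)\tilde y+\epsilon(y)\tilde x\bigr).
\]
The second sum therefore lies in $\mathfrak m^2$, so the coefficient of
each $\tilde x$ in it is zero. It follows that the automorphism
$x\mapsto x-\epsilon(x)$ of $k\langle X\rangle$ fixes $f$. It thus induces
an automorphism $\theta$ of $\Acal$ with $\theta(\Acal_+)=\mathfrak m$.
Now $\psi\theta$ maps $\Acal_+$ onto $\Acal'_+$, and induces a graded
isomorphism
\[
\Acal\cong\bigoplus_m\Acal_+^m/\Acal_+^{m+1}\longrightarrow
\bigoplus_m(\Acal'_+)^m/(\Acal'_+)^{m+1}\cong\Acal'. \qedhere
\]
\end{proof}

The next lemma says that both partial traces of $R_X$ are the identity.
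For the role of partial traces in the theory of unitary involutive
$R$-matrices see \cite{LPW}.

\begin{lemma}
\label{trace}
For every $h\in\End(kX)$ one has
\[
\Tr\bigl(R_X(h\otimes\id)\bigr)=\Tr\bigl(R_X(\id\otimes h)\bigr)=\Tr h.
\]
\end{lemma}

\begin{proof}
Suppose $r(x,y)=(x',y)$. Then $r(x',y)=(x,y)$, so
$\Rcal_y(x)=y=\Rcal_y(x')$, and $x=x'$. In the same way $r(x,y)=(x,y')$
implies $y=y'$. Hence only the fixed pairs of $r$ contribute to the two
traces. Moreover, $(x,y)$ is fixed if and only if $\Lcal_x(y)=x$, and if
and only if $\Rcal_y(x)=y$. So every element of $X$ is the first component
of exactly one fixed pair, and the second component of exactly one fixed
pair.
\end{proof}

The proof of the following proposition is the convexity argument of Kempf
and Ness \cite{KN}, applied to the Pl\"ucker vector of the space of
relations.

\begin{proposition}
\label{kempfness}
Let $k=\CC$, and let $\varphi:\CC X\to\CC Y$ be a linear isomorphism with
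$(\varphi\otimes\varphi)(\Re_X)=\Re_Y$. Then $\varphi$ satisfies
\eqref{conjugate}.
\end{proposition}

\begin{proof}
Let $n=|X|=|Y|$. We may assume $n\geq 2$. Declare $X$ and $Y$ to be
orthonormal bases. Then $R_X$ and $R_Y$ are unitary involutions, so
\[
P_X=\tfrac12(\id-R_X),\qquad P_Y=\tfrac12(\id-R_Y)
\]
are the orthogonal projections onto $\Re_X$ and $\Re_Y$. Write
$\varphi=Ue^h$, with $U:\CC X\to\CC Y$ unitary and $h$ self-adjoint, and
set $\hat h=h\otimes\id+\id\otimes h$.

For real $t$ let $P_t$ be the orthogonal projection onto
$e^{t\hat h}(\Re_X)$. Then $P_0=P_X$ and
$P_1=(U\otimes U)^{-1}P_Y(U\otimes U)$. Lemma \ref{trace}, applied to $h$
and to $UhU^{-1}$, gives
\begin{equation}
\label{balanced}
\Tr(P_0\hat h)=(n-1)\Tr h=\Tr(P_1\hat h).
\end{equation}

Let $N=\dim\Re_X$, let $\omega$ span the line $\bigwedge^N\Re_X$, and let
$D$ be the self-adjoint operator by which $\hat h$ acts, as a derivation,
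on $\bigwedge^N(\CC X\otimes\CC X)$. Put $F(t)=\log\|e^{tD}\omega\|^2$.
The unit vector $\omega_t=e^{tD}\omega/\|e^{tD}\omega\|$ is the exterior
product of an orthonormal basis of $e^{t\hat h}(\Re_X)$. Therefore
\[
F'(t)=2\langle D\omega_t,\omega_t\rangle=2\Tr(P_t\hat h),\qquad
F''(t)=4\bigl(\|D\omega_t\|^2-\langle D\omega_t,\omega_t\rangle^2\bigr)
\geq 0.
\]
By \eqref{balanced} we have $F'(0)=F'(1)$, so $F''(0)=0$. This means that
$\omega$ is an eigenvector of $D$, and hence $e^{\hat h}(\Re_X)=\Re_X$.
Being self-adjoint, $e^{\hat h}=e^h\otimes e^h$ then commutes with $P_X$.
Also $P_1=P_X$, that is, $(U\otimes U)P_X=P_Y(U\otimes U)$. These two
facts give $(\varphi\otimes\varphi)P_X=P_Y(\varphi\otimes\varphi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoremR}]
A map satisfying \eqref{conjugate} carries $\Re_X$ onto $\Re_Y$, so it
induces a graded isomorphism of the algebras. For the converse, by Lemma
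\ref{graded} it is enough to consider a graded isomorphism. Its degree one
part $\varphi$ satisfies $(\varphi\otimes\varphi)(\Re_X)=\Re_Y$. Hence
\[
(\id+R_Y)(\varphi\otimes\varphi)(\id-R_X)=0,\qquad
(\id+R_X)(\varphi\otimes\varphi)^{-1}(\id-R_Y)=0.
\]
The entries of $\varphi$ and $\varphi^{-1}$ generate a finitely generated
domain of characteristic zero, which embeds in $\CC$. Over $\CC$ the two
equalities say that $\varphi$ satisfies the hypothesis of Proposition
\ref{kempfness}. So the matrix identity \eqref{conjugate} holds.
\end{proof}

\section{The action of $\Gcal(X,r)$ on words and the algebra $H(X,r)$}
\label{words}

In this section $k$ is an integral domain of any characteristic. We build
from $R_X$ an algebra of operators on the free algebra
$k\langle X\rangle$, and describe it in terms of the permutation brace.
The operators are the $L$-operators of \cite{FRT}. The algebra is a form
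of the triangular Hopf algebra attached to a bijective cocycle in
\cite{EG}, but we shall not use its coproduct. The coordinates $z_i$ below
come from \cite{ESS}, and the extension of a solution to words is well
known, cf. \cite{LYZ}. We prove the formulas which we need.

\begin{notation}
For a word $w=x_1\cdots x_m$, $m\geq 0$, we set
\[
\Lcal_w=\Lcal_{x_1}\cdots\Lcal_{x_m}\in\Gcal,\qquad
z_i(w)=\Lcal_{x_1\cdots x_{i-1}}(x_i),\quad 1\leq i\leq m.
\]
The map $w\mapsto(z_1(w),\dots,z_m(w))$ is a bijection of $X^m$. We define
an action of $\Gcal$ on $X^m$ by
\[
z_i(g\cdot w)=g(z_i(w)),\quad 1\leq i\leq m.
\]
The maps $r_{i,i+1}$ define an action of the symmetric group on $X^{m+l}$.
We denote by $r_{m,l}:X^m\times X^l\to X^l\times X^m$ the action of the
permutation which moves the first $m$ places past the last $l$, keeping
the order within each block.
\end{notation}

\begin{lemma}
\label{block}
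The following conditions hold.
\begin{enumerate}
\item \label{block1} $\Lcal_{g\cdot w}=\lambda_g(\Lcal_w)$ for every word
$w$ and every $g\in\Gcal$.
\item \label{block2} If $v\in X^m$, $u\in X^l$, $a=\Lcal_v$ and
$b=\Lcal_u$, then
\[
r_{m,l}(v,u)=\bigl(a\cdot u,\ \lambda_a(b)^{-1}\cdot v\bigr).
\]
\item \label{block3} For each $b\in\Gcal$ there is a word $w$ with
$\Lcal_w=b$ whose stabilizer in $\Gcal$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{block1}) By Fact \ref{factbrace},
$g\Lcal_x=g+\lambda_g(\Lcal_x)=g+\Lcal_{g(x)}$. Induction on the length
gives $\Lcal_w=\sum_i\Lcal_{z_i(w)}$. Now apply the additive map
$\lambda_g$.

(\ref{block2}) First let $v=x$ be a letter, and $u=y_1\cdots y_l$. After
$i$ applications of $r$ the word $xy_1\cdots y_i$ has become
$y_1'\cdots y_i'x^{(i)}$, and Fact \ref{factsolution} gives
\[
\Lcal_x\Lcal_{y_1\cdots y_i}=\Lcal_{y_1'\cdots y_i'}\Lcal_{x^{(i)}}.
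\]
Since $y_{i+1}'=\Lcal_{x^{(i)}}(y_{i+1})$, evaluation at $y_{i+1}$ yields
$\Lcal_x(z_{i+1}(u))=z_{i+1}(y_1'\cdots y_l')$. So
$y_1'\cdots y_l'=\Lcal_x\cdot u$. For general $v$ we move its letters one
at a time, starting with the last, and obtain $r_{m,l}(v,u)=(a\cdot u,v')$
for some word $v'$. Since $r_{l,m}r_{m,l}=\id$, the same statement for
$r_{l,m}$ gives $v=\Lcal_{a\cdot u}\cdot v'=\lambda_a(b)\cdot v'$.

(\ref{block3}) Choose a word $w_0$ whose coordinates $z_i(w_0)$ list all
elements of $X$. Every word beginning with $w_0$ has trivial stabilizer.
The $\Lcal_x$ generate the finite group $\Gcal$ as a monoid, so
$\Lcal_{w_0w_1}=b$ for a suitable word $w_1$.
\end{proof}

\begin{notation}
Let $V=kX$ and $T=k\langle X\rangle=\bigoplus_{m\geq0} V^{\otimes m}$. For
$b\in\Gcal$ let $T_b$ be the span of the words $w$ with $\Lcal_w=b$. This
is a $\Gcal$-grading of the algebra $T$, and all $T_b$ are nonzero. Note
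that $T_1$ denotes its neutral component. Let $e_b\in\End(T)$ be the
projection onto $T_b$. We extend the action of $\Gcal$ linearly to $T$,
and extend $r_{m,l}$ to a linear map $R_{m,l}$. By Lemma \ref{block},
\begin{equation}
\label{commute}
g\,e_b=e_{\lambda_g(b)}\,g,
\end{equation}
and for $v\in T_a\cap V^{\otimes m}$ and $u\in T_b\cap V^{\otimes l}$,
\begin{equation}
\label{Rblock}
R_{m,l}(v\otimes u)=(a\cdot u)\otimes(\lambda_a(b)^{-1}\cdot v).
\end{equation}
\end{notation}

\begin{definition}
\label{defH}
For $v\in V^{\otimes m}$ and a linear form $f$ on $V^{\otimes m}$ define
$\Lambda_{v,f}\in\End(T)$ by
\[
\Lambda_{v,f}(u)=(\id\otimes f)R_{m,l}(v\otimes u),\qquad
u\in V^{\otimes l},\ l\geq 0.
\]
We denote by $H=H(X,r)$ the $k$-span of all the $\Lambda_{v,f}$.
\end{definition}

This definition involves only the module $V$ and the operator $R_X$. It
does not refer to the basis $X$.

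\begin{proposition}
\label{propH}
The following conditions hold.
\begin{enumerate}
\item \label{H1} For $v\in T_a\cap V^{\otimes m}$ one has
\begin{equation}
\label{Lambda}
\Lambda_{v,f}=\sum_{c\in\Gcal}f(c^{-1}\cdot v)\,e_c\,a.
\end{equation}
\item \label{H2} $H$ is an algebra with $k$-basis
$\{e_ca\mid c,a\in\Gcal\}$, and $e_1$ is central in $H$.
\item \label{H3} The operators $\Lambda_{v,f}$ with $v\in T_1$ span
$\bigoplus_{c}ke_c$.
\item \label{H4} Restriction to $T_1$ defines a surjective homomorphism
$\pi:H\to k\Gcal$ onto the group algebra. For $v\in T_a$ one has
$\pi(\Lambda_{v,f})=f(v)\,a$.
\end{enumerate}
\end{proposition}

\begin{proof}
Formula \eqref{Lambda} is a restatement of \eqref{Rblock}. Given $a$ and
$c$, take a word $v\in T_a$ with trivial stabilizer, and let $f$ be the
coefficient of the word $c^{-1}\cdot v$. Then $\Lambda_{v,f}=e_ca$. This
proves (\ref{H3}), and shows that the $e_ca$ span $H$.

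Apply $\sum\kappa_{c,a}e_ca$ to a word $w\in T_b$ with trivial stabilizer.
The result is $\sum_a\kappa_{\lambda_a(b),a}\,a\cdot w$, and the words
$a\cdot w$ are distinct. As $b$ is arbitrary, the $e_ca$ are linearly
independent. The rest of (\ref{H2}) follows from \eqref{commute} and
$\lambda_g(1)=1$.

The submodule $T_1$ is $\Gcal$-invariant and contains a free orbit of
words, so $k\Gcal$ embeds in $\End(T_1)$. The restriction of $e_ca$ to
$T_1$ is $a$ if $c=1$, and zero otherwise. This gives (\ref{H4}).
\end{proof}

\section{The equivalence of isomorphism, conjugacy of $R$-matrices and
Gassmann equivalence}
\label{equivalence}

In this section we prove the Main Theorem, its two corollaries, and
Theorem \ref{semiprime}. The three lemmas hold for an integral domain $k$
of any characteristic. Its field of fractions is denoted by $K$.

\begin{convention}
\label{identify}
In the three lemmas we assume that $R_X$ and $R_Y$ are conjugate over $k$,
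and we identify $kY$ with $V=kX$ by means of a conjugating map. Thus $X$
and $Y$ are two bases of $V$, the maps $R_{m,l}$ of the two solutions
coincide, and $H(X,r)=H(Y,s)=H$. We keep the notation $\Gcal$, $T_b$,
$e_b$, $\lambda$, $\pi$, $g\cdot u$ for $(X,r)$. For $(Y,s)$ we write
$\Gcal'$, $T'_b$, $e'_b$, $\lambda'$, $g*u$. Comparing the two bases of
$H$ given by Proposition \ref{propH}, we obtain
\begin{equation}
\label{orders}
|\Gcal|=|\Gcal'|.
\end{equation}
\end{convention}

The difference between the two gradings of $T$ is measured by the set
\[
J=\{a\in\Gcal\mid T_1'\cap T_a\neq 0\}.
\]

\begin{lemma}
\label{ideal}
$J$ is an abelian ideal of the brace $\Gcal$, and every prime divisor of
$|J|$ is a Fourier prime of $k$.
\end{lemma}

\begin{proof}
The idempotent $e_1'$ is central in $H$. Hence $T_1'$ is invariant under
all $e_a$ and all $g\in\Gcal$. It follows that
\begin{equation}
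\label{decompose}
T_1'=\bigoplus_{m\geq 0}\ \bigoplus_{a\in J}T_1'\cap T_a\cap V^{\otimes m},
\end{equation}
and, by \eqref{commute}, that $\lambda_g(J)=J$ for all $g\in\Gcal$.

Let $E'=\bigoplus_{c\in\Gcal'}ke_c'$. By Proposition
\ref{propH}(\ref{H3}) for $(Y,s)$, this commutative subalgebra of $H$ is
spanned by the $\Lambda_{v,f}$ with $v\in T_1'$. By \eqref{decompose} and
Proposition \ref{propH}(\ref{H4}) for $(X,r)$, we get
\[
K\pi(E')=KJ\subseteq K\Gcal .
\]
So $KJ$ is a commutative subalgebra of $K\Gcal$, and $J$ is an abelian
subgroup.

The nonzero elements among the orthogonal idempotents $\pi(e_c')$ form a
basis of $KJ$. Let $t=\sum_{g\in J}t_g\,g$ be one of them. There is a
character $\xi:J\to K^{\times}$ with $gt=\xi(g)t$ for $g\in J$. Thus
$t_g=\xi(g)^{-1}t_1$, and $t^2=t$ gives $|J|\,t_1=1$. Hence
\begin{equation}
\label{fourier}
t=\frac{1}{|J|}\sum_{g\in J}\xi(g)^{-1}g .
\end{equation}
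But $t\in\pi(H)=k\Gcal$. So $|J|$ is invertible in $k$, and $\xi$ takes
its values in $k$. Let $g\in J$ have prime order $p$. Since the
idempotents $t$ span $KJ$, one of these characters satisfies
$\xi(g)\neq 1$. Therefore $p$ is a Fourier prime of $k$.

The empty word lies in $T_1$, and is fixed by $e_1'$ and by $\Gcal$. So
$\pi(e_1')$ has augmentation $1$, and it is the idempotent \eqref{fourier}
with $\xi=1$. It is central in $k\Gcal$, because $e_1'$ is central in $H$
and $\pi$ is surjective. Hence $J$ is normal in $\Gcal$, so $J$ is an
ideal.

Finally, let $a,b\in J$. Choose $v\in T_1'\cap T_a\cap V^{\otimes m}$ and
$f$ with $f(v)\neq 0$. By \eqref{Lambda} for $(Y,s)$, the operator
$\Lambda_{v,f}$ acts on $T_1'$ as the scalar $f(v)$. By \eqref{Lambda} for
$(X,r)$, it maps $T_b$ into $T_{\lambda_a(b)}$. As $T_1'\cap T_b\neq 0$,
we conclude that $\lambda_a(b)=b$.
\end{proof}

\begin{lemma}
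\label{gradings}
Suppose $J=1$. Then there is an isomorphism of braces
$\alpha:\Gcal\to\Gcal'$ such that $T_b=T'_{\alpha(b)}$ for all $b$.
Furthermore, for $g\in\Gcal$ and $b\in\Ret(X,r)$ there is a unit
$\chi(g,b)\in k^{\times}$ such that
\begin{equation}
\label{chi}
\alpha(g)*u=\chi(g,b)\,g\cdot u\quad\text{for all } u\in kX_b .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{decompose} we have $T_1'\subseteq T_1$. Let $c\in\Gcal'$. Choose
a nonzero $w\in T'_{c^{-1}}\cap V^{\otimes l}$, and $d\in\Gcal$ with
$e_dw\neq 0$. For every $u\in T'_c\cap V^{\otimes m}$ we have
$u\otimes w\in T_1'\subseteq T_1$. The component $e_au\otimes e_dw$ of
$u\otimes w$ lies in $T_{ad}$, so $e_au=0$ unless $a=d^{-1}$. Thus
$T'_c\subseteq T_{\beta(c)}$, where $\beta(c)=d^{-1}$.

The map $\beta:\Gcal'\to\Gcal$ is a homomorphism of groups, since $T$ has
no zero divisors. It is surjective, since the $T_c'$ span $T$. By
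\eqref{orders} it is bijective, and then $T'_c=T_{\beta(c)}$. Put
$\alpha=\beta^{-1}$.

Let $a,b\in\Gcal$, and take nonzero elements $v\in T_a\cap V^{\otimes m}$
and $u\in T_b\cap V^{\otimes l}$. Formula \eqref{Rblock} for the two
solutions gives an equality of nonzero tensors
\[
(a\cdot u)\otimes\bigl(\lambda_a(b)^{-1}\cdot v\bigr)=
(\alpha(a)*u)\otimes\bigl(\lambda'_{\alpha(a)}(\alpha(b))^{-1}*v\bigr).
\]
Hence $\alpha(a)*u$ and $a\cdot u$ are proportional over $K$. Comparing
their degrees we find $\lambda'_{\alpha(a)}(\alpha(b))=\alpha(\lambda_a(b))$.
Since $a+\lambda_a(b)=ab$ in any brace, $\alpha$ is additive.

The proportionality also shows that every nonzero vector of $kX_b$ is an
eigenvector of the automorphism $u\mapsto a^{-1}\cdot(\alpha(a)*u)$ of
$kX_b$. This automorphism is therefore multiplication by a unit of $k$,
which proves \eqref{chi}.
\end{proof}

\begin{lemma}
\label{untwist}
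If no Fourier prime of $k$ divides $|\Gcal|$, then $(X,r)$ and $(Y,s)$ are
Gassmann equivalent over $k$.
\end{lemma}

\begin{proof}
Lemma \ref{ideal} gives $J=1$, so Lemma \ref{gradings} applies. We
identify $\Gcal'$ with $\Gcal$ by $\alpha$. Since $\cdot$ and $*$ are both
actions,
\begin{equation}
\label{cocycle}
\chi(gh,b)=\chi(g,\lambda_h(b))\,\chi(h,b).
\end{equation}
In particular, for $x\in X$ the map $g\mapsto\chi(g,\Lcal_x)$ is a
character of the stabilizer of $x$. We claim that it is trivial.

Assume the contrary. Then there is an element $g$ of prime power order
$p^j$ with $g(x)=x$ and $\zeta=\chi(g,\Lcal_x)\neq 1$. The operator
$u\mapsto g*u$ permutes the basis $Y$, so the cokernel of
$u\mapsto g*u-u$ on $V$ is a free $k$-module. By \eqref{chi} the same
operator acts on $kx$ by $\zeta$, and preserves the span of
$X\setminus\{x\}$. So this cokernel has the direct summand $k/(\zeta-1)$.
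As $\zeta\neq 1$, it follows that $\zeta-1$ is a unit. Now
$(\zeta-1)^{p^j}\equiv\zeta^{p^j}-1=0$ modulo $pk$, so $p$ is a unit. A
suitable power of $\zeta$ has order $p$. Thus $p$ is a Fourier prime
dividing $|\Gcal|$, a contradiction.

Choose a point $x_0$ in each $\Gcal$-orbit of $X$, and set
$\eta(g(x_0))=\chi(g,\Lcal_{x_0})$. By the claim and \eqref{cocycle}, this
is a well defined function $\eta:X\to k^{\times}$, and
$\eta(g(x))=\chi(g,\Lcal_x)\eta(x)$ for all $g$ and $x$. The linear map
$\varphi:V\to V$, $\varphi(x)=\eta(x)x$, therefore satisfies
$\varphi(g\cdot u)=g*\varphi(u)$. It also maps $kX_b$ onto $kX_b=kY_b$.
These are the conditions of Definition \ref{gassmann}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The equivalence of (\ref{main1}), (\ref{main2}) and (\ref{main3}) follows
from Lemma \ref{graded} and Theorem \ref{theoremR}. Lemma \ref{untwist}
proves (\ref{main3})$\Longrightarrow$(\ref{main4}). Formula \eqref{Rblock}
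with $m=l=1$ expresses $R_X$ through the brace, the grading of $kX$ and
the action on $kX$. This proves (\ref{main4})$\Longrightarrow$(\ref{main3}).
\end{proof}

\begin{proof}[Proof of Corollaries \ref{invariants} and \ref{odd}]
The brace isomorphism $\alpha$ in a Gassmann equivalence satisfies
$|X_b|=|Y_{\alpha(b)}|$, so it restricts to an isomorphism of the
retractions. The retraction and $|X|$ determine the multipermutation
level. The number of orbits is the rank of the module of
$\Gcal$-invariants in $\ZZ X$. By the proof of Lemma \ref{trace},
$r(x,x)=(x,x)$ if and only if $\Lcal_x(x)=x$. So $(X,r)$ is square-free if
and only if each $b\in\Gcal$ fixes $\ZZ X_b$ pointwise. This proves
Corollary \ref{invariants}.

Corollary \ref{odd} follows from the Main Theorem and Remark \ref{fibres},
because a representation over a field of characteristic zero is determined
by its character. Note that an element $g\notin\Gcal_b$ has no fixed
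points in $X_b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{semiprime}]
By Theorem \ref{theoremR} we are in the situation of Convention
\ref{identify}. Since $\Gcal$ is semiprime, Lemma \ref{ideal} gives $J=1$.
Lemma \ref{gradings} provides a brace isomorphism $\alpha$ with
$|X_b|=|Y_{\alpha(b)}|$ for all $b$, and hence an isomorphism of the
retractions. If $(X,r)$ is irretractable, then so is $(Y,s)$, and each of
them is isomorphic to its retraction.
\end{proof}

\section{Solutions which are determined by their integral ring}
\label{determined}

In this section we prove Theorem \ref{rigid}. By the Main Theorem, it
remains to recover each $\Gcal_b$-set $X_b$ from the module $\ZZ X_b$. A
finite group is called \emph{hypo-elementary} if, for some prime $p$, it
has a normal $p$-subgroup with cyclic quotient. This property passes to
subgroups and quotients. The next result is due to Conlon. We include the
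short proof by means of the Brauer quotient, cf. \cite{Br}.

\begin{fact}
\cite{C}
\label{conlon}
Let $\Gamma$ be hypo-elementary, and let $\Omega$, $\Omega'$ be finite
$\Gamma$-sets with $\ZZ\Omega\cong\ZZ\Omega'$ as $\Gamma$-modules. Then
$\Omega\cong\Omega'$ as $\Gamma$-sets.
\end{fact}

\begin{proof}
A subgroup $U\subseteq\Gamma$ has a normal Sylow $p$-subgroup $P$, with
$U/P$ cyclic. For $M=\FF_p\Omega$, the quotient of $M^P$ by the sum of the
relative traces from the proper subgroups of $P$ is the $U/P$-module
$\FF_p[\Omega^P]$. Its Brauer character takes the value $|\Omega^U|$ at a
generator of $U/P$. Hence $|\Omega^U|=|\Omega'^{\,U}|$ for all $U$. By
Burnside's theorem these numbers determine a $\Gamma$-set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
By the Main Theorem we may identify the two permutation braces so that
$\ZZ X_b\cong\ZZ Y_b$ as $\Gcal_b$-modules for all $b$. It is enough to
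find isomorphisms of $\Gcal_b$-sets $\theta_b:X_b\to Y_b$. Indeed, choose
one $b$ in each orbit of $\lambda$, and set $\theta(g(x))=g(\theta_b(x))$
for $x\in X_b$, $g\in\Gcal$. This is a $\Gcal$-equivariant bijection with
$\theta(X_c)=Y_c$ for all $c$. By Lemma \ref{block}(\ref{block2}) it is an
isomorphism of solutions.

The actions of $\Gcal_b$ on $X_b$ and $Y_b$ have the same kernel. In cases
(1) and (2) the quotient by this kernel is hypo-elementary, so Fact
\ref{conlon} provides $\theta_b$.

In case (3) let $X_b\neq\emptyset$. Then $\Gcal_b$ is transitive on $X_b$.
It is also transitive on $Y_b$, since the invariants of $\ZZ Y_b$ have
rank one. Let $U$ and $U'$ be point stabilizers for these two actions. The
nilpotent group $\Gcal_b$ is the direct product of its Sylow subgroups $P$,
and $U=\prod_P(U\cap P)$, $U'=\prod_P(U'\cap P)$. As a $P$-set, $X_b$ is a
disjoint union of copies of $P/(U\cap P)$, and $Y_b$ is a disjoint union
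of copies of $P/(U'\cap P)$. By Fact \ref{conlon}, $U\cap P$ and
$U'\cap P$ are conjugate in $P$. Hence $U$ and $U'$ are conjugate in
$\Gcal_b$.
\end{proof}

\section{Non-isomorphic solutions with isomorphic algebras}
\label{examples}

In this section we prove Theorem \ref{counter} by two explicit
constructions. Non-isomorphic group actions with isomorphic integral
permutation modules have been known since the work of Conlon \cite{C2}.
The following form of this phenomenon is convenient for us.

\begin{notation}
For a prime $p$ let $G_p=C_p\times C_p$. Let $M_p$ be the disjoint union
of the regular $G_p$-set and $p$ fixed points. Let $N_p$ be the disjoint
union of the sets $G_p/C$, where $C$ runs through the $p+1$ subgroups of
order $p$. Both sets have $p^2+p$ elements. The group
$G=G_2\times G_3\cong C_6\times C_6$ acts on
\[
\Omega=(M_2\times M_3)\sqcup(N_2\times N_3),\qquad
\Omega'=(N_2\times M_3)\sqcup(M_2\times N_3).
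\]
Each of these sets has $144$ elements.
\end{notation}

\begin{lemma}
\label{modules}
The $G$-modules $\ZZ\Omega$ and $\ZZ\Omega'$ are isomorphic.
\end{lemma}

\begin{proof}
Let $k=\ZZ[1/p]$. For a subgroup $U\subseteq G_p$ let
$\varepsilon_U\in kG_p$ be the average of its elements. The idempotents
$\varepsilon_{G_p}$ and $\varepsilon_C-\varepsilon_{G_p}$ are orthogonal
and have sum $1$. With $I_C=(\varepsilon_C-\varepsilon_{G_p})kG_p$ we get
\[
kG_p\cong k\oplus\bigoplus_C I_C,\qquad k[G_p/C]\cong k\oplus I_C .
\]
Hence $kM_p\cong kN_p$. Clearing denominators, we obtain homomorphisms of
$G_p$-modules $f_p:\ZZ M_p\to\ZZ N_p$ and $f_p':\ZZ N_p\to\ZZ M_p$ such
that both composites are multiplication by a power $q_p$ of $p$.

Choose integers $i$, $j$ with $iq_2+jq_3=1$. The matrices
\[
\Phi=\begin{pmatrix}
f_2\otimes\id & -j\,(\id\otimes f_3')\\
\id\otimes f_3 & i\,(f_2'\otimes\id)
\end{pmatrix},\qquad
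\Psi=\begin{pmatrix}
i\,(f_2'\otimes\id) & j\,(\id\otimes f_3')\\
-\id\otimes f_3 & f_2\otimes\id
\end{pmatrix}
\]
define $G$-homomorphisms $\Phi:\ZZ\Omega\to\ZZ\Omega'$ and
$\Psi:\ZZ\Omega'\to\ZZ\Omega$. Multiplying out, we find that $\Psi\Phi$
and $\Phi\Psi$ are both $(iq_2+jq_3)\id=\id$.
\end{proof}

\begin{example}
\label{exampleZ}
Let $g_1,g_2$ generate $G$, and let $X=\Omega\sqcup\{t_1,t_2\}$. Put
$\Lcal_\omega=\id$ for $\omega\in\Omega$. Let $\Lcal_{t_i}$ act as $g_i$
on $\Omega$ and fix $t_1,t_2$. Since $G$ is abelian, \eqref{cycle} holds.
We obtain a square-free solution $(X,r)$ of order $146$, with defining
relations
\[
\omega\omega'=\omega'\omega,\qquad t_i\,\omega=g_i(\omega)\,t_i,\qquad
t_1t_2=t_2t_1\qquad(\omega,\omega'\in\Omega).
\]
Define $(Y,s)$ in the same way from $\Omega'$. The map $\Phi$ of Lemma
\ref{modules}, together with $t_i\mapsto t_i$, induces an isomorphism
$\Acal(\ZZ,X,r)\cong\Acal(\ZZ,Y,s)$. By extension of scalars the algebras
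are isomorphic over every commutative ring. On the other hand, $X$
contains an orbit of length $36$, while the orbits in $Y$ have lengths
$1,2,3,12,18$. So the solutions are not isomorphic. This proves Theorem
\ref{counter}(\ref{counter1}).
\end{example}

\begin{remark}
The monoids $S(X,r)$ and $S(Y,s)$ of Example \ref{exampleZ} are not
isomorphic, see \cite{CJVV}. Both are of skew-polynomial type \cite{GI},
and both embed in torsion-free abelian-by-finite groups \cite{GV}. So
Gubeladze's theorem \cite{Gu} does not extend to semigroups of
skew-polynomial type.
\end{remark}

The second construction uses the Fourier change of variables of \cite{GM}
and \cite{HY} to exchange a module with its dual. The same exchange occurs
in the Morita theory of fusion categories, cf. \cite{N}.

\begin{example}
\label{exampleF}
Let $W$ be a finite vector space over $\FF_p$, and let $c_1,c_2$ be
commuting automorphisms of $W$, generating a group $C$. Set
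\[
X(W)=\{x_b\mid b\in W\}\sqcup\{y_d\mid d\in W\}\sqcup\{t_1,t_2\}.
\]
Let $\Lcal_{y_d}=\id$. Let $\Lcal_{x_b}$ send each $y_d$ to $y_{d+b}$ and
fix the other points. Let $\Lcal_{t_i}$ send $x_b$ to $x_{c_ib}$ and $y_d$
to $y_{c_id}$, and fix $t_1,t_2$. For the pair $t_i,x_b$ condition
\eqref{cycle} reads
$\Lcal_{t_i}\Lcal_{x_{c_i^{-1}b}}=\Lcal_{x_b}\Lcal_{t_i}$, which is true
because $c_i$ is linear. For all other pairs it is immediate. So $X(W)$ is
a square-free solution, with permutation group $W\rtimes C$. In its
algebra the generators in each of the three families commute with each
other, and the remaining defining relations are
\[
x_by_d=y_{d+b}x_b,\qquad t_ix_b=x_{c_ib}t_i,\qquad t_iy_d=y_{c_id}t_i .
\]

Suppose that $p$ is a Fourier prime of $k$, and let $\zeta\in k$ have
order $p$. Let $W^*$ be the dual space, with the contragredient action of
$C$. The elements
\[
\hat y_\xi=\sum_{d\in W}\zeta^{-\xi(d)}y_d,\qquad \xi\in W^*,
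\]
form a basis of the $k$-span of the $y_d$. In this basis the displayed
relations become
\[
x_b\hat y_\xi=\zeta^{\xi(b)}\hat y_\xi x_b,\qquad
t_ix_b=x_{c_ib}t_i,\qquad t_i\hat y_\xi=\hat y_{c_i\xi}t_i .
\]
The algebra of $X(W^*)$ has the analogous presentation, with generators
$x'_\xi$, $\hat y'_b$, $t_i'$, where $\xi\in W^*$ and $b\in W^{**}=W$. The
assignment
\[
x'_\xi\mapsto\hat y_\xi,\qquad \hat y'_b\mapsto x_{-b},\qquad
t_i'\mapsto t_i
\]
carries one presentation to the other. So $X(W)$ and $X(W^*)$ have
isomorphic algebras over $k$.

Now let $W$ have a basis $w_1,w_2,w_3$. Let $c_i$ fix $w_1$ and $w_2$, and
send $w_3$ to $w_3+w_i$. Then $C\cong C_p\times C_p$ acts faithfully on
$W$ and on $W^*$. The centre of $W\rtimes C$ is therefore $W^C$, of order
$p^2$. The centre of $W^*\rtimes C$ is $(W^*)^C$, of order $p$. So the two
permutation groups, both of order $p^5$, are not isomorphic. This proves
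Theorem \ref{counter}(\ref{counter2}).
\end{example}

\end{document}
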